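\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\subjclass[2020]{Primary 46B70; Secondary 46E30, 46M35, 46A16}
\keywords{interpolation space, $L^p$-spaces, quasi-Banach space, $\KK$-functional, Calder\'on-Mityagin property, Arazy-Cwikel property, orbit}

\begin{document}
\title[The couples $(L^p,L^q)$ over general measures]{Arazy-Cwikel and Calder\'on-Mityagin properties of the couples $(L^p,L^q)$, $0\le p<q\le\infty$, over general measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

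\begin{abstract}
Let $0\le s<p<q<r\le\infty$. We prove that the identity $Int(L^p,L^q)=Int(L^s,L^q)\cap Int(L^p,L^r)$ holds over every $\sigma$-finite measure space if and only if $p\ge1$ or $q\le1$. For $p<1<q$ it fails already for sequence spaces with power weights. For all $0\le p<q\le\infty$ we determine the measures for which $(L^p,L^q)$ is a Calder\'on-Mityagin couple. Both results rest on a description of the interpolation orbits of this couple for $p<1$, valid for every $\sigma$-finite measure.
\end{abstract}

\maketitle

\section{Introduction}

Calder\'on \cite{Cal} and Mityagin \cite{Mit} showed, in present-day language, that the interpolation spaces of the couple $(L^1,L^\infty)$ are exactly the spaces which are monotone with respect to its $\KK$-functional. After the work of Lorentz and Shimogaki \cite{LS}, Sparr \cite{Sp} extended this to all couples $(L^p,L^q)$, $1\le p<q\le\infty$. Arazy and Cwikel \cite{AC} then found a relation between the classes of interpolation spaces of different couples of this scale. For $1\le s<p<q<r\le\infty$ it can be written as
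\begin{equation}\label{AC}
Int(L^p,L^q)=Int(L^s,L^q)\cap Int(L^p,L^r).
\end{equation}
The underlying measure plays no role in these theorems.

\vskip0.2cm

For exponents below $1$ the known results concern special measures. Sparr \cite{Sp} treated such exponents under additional hypotheses, and Cwikel \cite{Cw} dealt with $(\ell^p,\ell^\infty)$. For an interval with Lebesgue measure, Cadilhac \cite{Cad} described the interpolation spaces by two majorization conditions, and Cadilhac, Sukochev and Zanin \cite{CSZ} proved \eqref{AC} in the whole range $0\le s<p<q<r\le\infty$. The work closest to ours is that of Astashkin, Cwikel and Nilsson \cite{ACN} on the counting measure. They proved \eqref{AC} in the same range, showed that $(\ell^p,\ell^q)$ is a Calder\'on-Mityagin couple exactly when $q\ge1$, and found the orbits of this couple. Astashkin and Nilsson \cite{AN1,AN2} then studied $\KK$-monotone spaces for general quasi-Banach couples. For the class of \emph{all} interpolation spaces they obtain identities like \eqref{AC} under the assumption that the couples involved have the uniform Calder\'on-Mityagin property.

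\vskip0.2cm

We take up the three questions of \cite{ACN} for an arbitrary $\sigma$-finite measure $\mu$. For $0<p<q$ this covers all weighted couples $(L^p(w_0),L^q(w_1))$. Below, $m_k$ are the masses of the atoms of $\mu$.

Since \eqref{AC} is true both for Lebesgue measure and for the counting measure, one might expect it to be true for every measure. Theorem \ref{thAC} shows that \emph{\eqref{AC} holds for all $\sigma$-finite measures if and only if $p\ge1$ or $q\le1$.} For example, if $\mu\{k\}=k$ on $\mathbb N$, then the reflexive Banach space
\[
\Big\{f:\ \sum_{k=1}^\infty k^2|f(k)|^{3/2}<\infty\Big\}
\]
is an interpolation space for $(L^{1/3},L^2)$ and for $(L^{1/2},L^\infty)$, but not for $(L^{1/2},L^2)$. In the range $p<1<q$ the relevant condition on the measure is
\begin{equation}\label{condA}
\sup_j\sum_{k:\,m_k\le\eps m_j}\Big(\frac{m_k}{m_j}\Big)^{\gamma}<\infty\quad\text{for some }\eps>0,\qquad \gamma:=\frac{1/p-1/r}{1-1/r}.
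\end{equation}
It always implies \eqref{AC}, and it is equivalent to \eqref{AC} when $\inf m_k>0$. For every measure it is equivalent to a quantitative form of \eqref{AC} (Theorem \ref{thFact}).

\vskip0.2cm

The second main result, Theorem \ref{thCM}, lists all Calder\'on-Mityagin couples $(L^p,L^q)$. If $0<p<1$ and the spaces are infinite-dimensional, there are just two possibilities: either $\mu$ is nonatomic and homogeneous in the sense of Maharam, or $q\ge1$ and $\mu$ is comparable with a counting measure. If $p=0$ and $q\ge1$, the admissible purely atomic measures are those with
\begin{equation}\label{condZ}
\lim_{\eps\to0}\ \sup_j\sum_{k:\,m_k\le\eps m_j}\frac{m_k}{m_j}=0 .
\end{equation}
In all cases the Calder\'on-Mityagin property is automatically uniform.

\vskip0.2cm

Thus for $p<1$ the $\KK$-functional seldom determines the orbits, and a replacement is needed. It is given by Theorem \ref{thOrb}, which describes the orbits for every measure by explicit inequalities. They express the solvability of a transportation problem in which the sizes of the atoms matter, as well as the values of the functions.

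\vskip0.2cm

Section 2 contains definitions and a modular form of the $\KK$-inequality. In Section 3 we turn solutions of the transportation problem into operators. Here we adapt the rounding of extreme points which Lenstra, Shmoys and Tardos \cite{LST} used in scheduling theory. Orbits are described in Section 4, identity \eqref{AC} is studied in Section 5, and the Calder\'on-Mityagin property in Section 6. The idea of deriving \eqref{AC} from a decomposition of orbits comes from \cite{AC,BO,ACN}. Besides the sums of operators used there, we need their products.

\section{Preliminaries}

\subsection{Interpolation spaces and the Calder\'on-Mityagin property}

Throughout, $(\Omega,\mu)$ is a $\sigma$-finite measure space, $\mu\ne0$, and all functions are real. We write $\|f\|_e$ for the quasi-norm of $L^e$, $0<e\le\infty$, and $e'$ for the conjugate exponent if $e\ge1$. Following \cite{PS}, $L^0$ consists of the functions with $\|f\|_0:=\mu\{f\ne0\}<\infty$.

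For a linear operator $T$ and $0\le e\le\infty$, let $\|T\|_e$ be the least $N$ such that $\|Tf\|_e\le N\|f\|_e$ on $L^e$. For $0\le p<q\le\infty$, let $\LL(p,q)$ be the set of linear operators on $L^p+L^q$ with $\|T\|_{p,q}:=\max(\|T\|_p,\|T\|_q)<\infty$. By real interpolation (see \cite{PS} and \cite[Chapters 5 and 7]{BL}),
\begin{equation}\label{interp}
\LL(s,r)\subset\LL(p,q)\quad\text{if }0\le s\le p<q\le r\le\infty,
\end{equation}
and $\|T\|_{p,q}$ is bounded in terms of $\|T\|_{s,r}$ and the exponents.

We consider quasi-Banach spaces $E$ of measurable functions in which convergence implies convergence in measure on sets of finite measure. Such a space belongs to $Int(L^p,L^q)$ if $L^p\cap L^q\subset E\subset L^p+L^q$ and every $T\in\LL(p,q)$ is bounded on $E$. For $p>0$ the closed graph theorem shows that both inclusions are continuous, that it suffices to check $T(E)\subset E$, and that then
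\begin{equation}\label{cgt}
\|T\|_{E\to E}\le C_E\|T\|_{p,q},\qquad T\in\LL(p,q).
\end{equation}
The \emph{orbit} of $x\in L^p+L^q$ is $\{Tx:T\in\LL(p,q)\}$, and
\[
\KK(t,x):=\inf\{\|x_0\|_p+t\|x_1\|_q:\ x=x_0+x_1\},\qquad t>0 .
\]

\begin{definition}
The couple $(L^p,L^q)$ is a \emph{Calder\'on-Mityagin couple} if, for every $c>0$, the inequality $\KK(\cdot,y)\le c\,\KK(\cdot,x)$ implies that $y=Tx$ for some $T\in\LL(p,q)$. It is a \emph{uniform} one if, in addition, $T$ can be chosen with $\|T\|_{p,q}$ bounded in terms of $c$, independently of $x$ and $y$.
\end{definition}

Weights add no generality. Let $0<p<q$ and $\|f\|_{L^p(w)}=\|fw\|_p$. Put $h=(w_1^q/w_0^p)^{1/(q-p)}$, or $h=w_1$ if $q=\infty$. Then $f\mapsto hf$ maps $(L^p(w_0),L^q(w_1))$ isometrically onto the unweighted couple over the measure $(w_0/h)^p\,d\mu$.

\subsection{Atoms, homogeneous sets and step functions}

The atoms of $\mu$ are denoted by $\omega_k$, and $m_k:=\mu(\omega_k)$. By a \emph{cell} we mean a set $A$ of finite positive measure which either is an atom, or has normalized measure algebra isomorphic to that of $\{0,1\}^\kappa$ for an infinite cardinal $\kappa$. Its \emph{type} $\tau(A)$ is $0$ in the first case and $\kappa$ in the second. A subset of positive measure of a cell is a cell of the same type. By Maharam's theorem (\cite{Mah}, \cite[Chapter 33]{Fr}), every measurable set is, up to a null set, a countable disjoint union of cells. A nonatomic measure is \emph{homogeneous} if all cells have the same type. Lebesgue measure is an example.

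If $\tau(A)\le\tau(D)$, the normalized measure algebra of $A$ embeds into that of $D$. So there is a linear map $V_{A,D}$ on measurable functions such that $V_{A,D}f$ vanishes off $D$ and has the same distribution on $D$ as $f$ has on $A$, both measures being normalized.

A \emph{step function} is a countable sum of positive multiples of indicators of disjoint cells. For each measurable $f$ there is a step function $x$ with $x\le|f|\le2x$. Then $f$ and $x$ are carried to each other by multiplication operators of norm at most $2$ on every $L^e$, $0\le e\le\infty$. Hence questions about orbits reduce to step functions. For two such functions we always write
\[
x=\sum_k x_k\chi_{A_k},\qquad y=\sum_j y_j\chi_{B_j},\qquad a_k=\mu(A_k),\qquad b_j=\mu(B_j),
\]
\[
\xi_{kj}:=\frac{x_k}{y_j},\qquad
\lambda_{kj}:=\begin{cases}a_k/b_j&\text{if $A_k$ and $B_j$ are atoms},\\ 0&\text{if }\tau(A_k)>\tau(B_j),\\ \infty&\text{otherwise.}\end{cases}
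\]
The letter $\alpha=(\alpha_j)$ always denotes a finitely supported family of nonnegative numbers.

\subsection{The $\KK$-functional and related modulars}

We agree that $1/0=\infty$, that $u^\infty=0$ for $0\le u<1$, and that $u^\infty=\infty$ for $u\ge1$. Given $0\le p<q\le\infty$, put
\[
\psi(u):=\min(u^p,u^q)\quad(u>0),\qquad\psi(0):=0,\qquad I(f,t):=\int_\Omega\psi(|f|/t)\,d\mu .
\]
For $f\in L^p+L^q$ let $f^*(\infty):=\inf\{t>0:\mu\{|f|>t\}<\infty\}$. This number is zero if $q<\infty$. In all cases $I(f,t)<\infty$ for $t>f^*(\infty)$.

The next lemma is essentially known (cf.\ \cite{Sp}). We include a proof which covers the endpoints.

\begin{lemma}\label{lemK}
Let $0\le p<q\le\infty$, let $x\in L^p+L^q$, and let $y$ be measurable. The following conditions are equivalent:

{\rm(a)} $y\in L^p+L^q$ and $\KK(t,y)\le C\KK(t,x)$, $t>0$, for some $C\ge1$;

{\rm(b)} $I(y,t)\le C\,I(Cx,t)$, $t>0$, for some $C\ge1$.

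\noindent For step functions they are also equivalent to the existence of $C\ge1$ with
\begin{equation}\label{Hpsi}
\sum_j\alpha_jb_j\le C\sum_ka_k\max_j\alpha_j\psi(C\xi_{kj})\quad\text{for all }\alpha .
\end{equation}
Each of these constants can be bounded in terms of any other and of $p,q$.
\end{lemma}

\begin{proof}
For $t,\sigma>0$ put $u=t\sigma^{1/p}$ (or $u=\sigma$ if $p=0$) and $v=t\sigma^{1/q}$. The map $(t,\sigma)\mapsto(u,v)$ is a bijection of $(0,\infty)^2$. Say that $f$ has size $(u,v)$ if $f=f_0+f_1$ with $\|f_0\|_p\le u$ and $\|f_1\|_q\le v$. Splitting $f$ at the level $t$, we see that $f$ has size $(u,v)$ whenever $I(f,t)\le\sigma$. Conversely, if $f$ has size $(cu,cv)$ with $c\ge1$, then $I(f,3ct)\le2c\sigma$, since $\psi(|f_0+f_1|)\le\psi(2|f_0|)+\psi(2|f_1|)$.

Therefore (b) is equivalent, up to a change of constant, to the statement that $y$ has size $(Cu,Cv)$ whenever $x$ has size $(u,v)$. So is (a), as one sees by evaluating the $\KK$-functionals at $u/v$.

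Assume (b), and put $\Psi(u)=\max_j\alpha_j\psi(u/y_j)$. There are finitely many $c_i,t_i>0$ such that
\[
\Psi(u)\le\sum_ic_i\psi(u/t_i)\le2\Psi(u).
\]
For $q=\infty$ this is clear, since $\Psi(u)/u^p$ is a nondecreasing step function. For $q<\infty$ write $\Psi(u)=u^ph(u^{q-p})$. The function $h$ is quasi-concave and piecewise linear, linear near $0$ and constant near $\infty$. Its least concave majorant is at most $2h$ and is a finite positive combination of functions $w\mapsto\min(1,w/w_i)$, which gives the claim. Hence
\[
\sum_j\alpha_jb_j\le\int\Psi(y)\,d\mu\le2C\int\Psi(Cx)\,d\mu,
\]
and \eqref{Hpsi} follows. For the converse, take $\alpha_j=\psi(y_j/t)$ for finitely many $j$ and use $\psi(u)\psi(v)\le\psi(uv)$.
\end{proof}

\section{Auxiliary results}

\subsection{Operators on $L^p$, $p<1$, do not lower the type}

When $B$ is an atom, the following lemma is Day's theorem \cite{Day}. The general case goes back to Popov \cite{Pop}.

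\begin{lemma}\label{lemType}
Let $0\le p<1$, $p<q\le\infty$ and $T\in\LL(p,q)$. If $A$ and $B$ are cells with $\tau(A)>\tau(B)$, then $T\chi_A=0$ on $B$.
\end{lemma}

\begin{proof}
By \eqref{interp} we may assume that $p>0$. Put $Rf=\chi_BT(\chi_Af)$. A set $A'\subset A$ of positive measure carries $\tau(A)$ independent symmetric $\pm1$-valued functions $r_i$. The functions $Rr_i$ form a bounded family in $L^p(B)$, and this space is one-dimensional or has density $\tau(B)<\tau(A)$. Hence $\|R(r_i-r_l)\|_p$ is arbitrarily small for suitable $i\ne l$.

The function $h=\chi_{A'}+(r_i-r_l)/2$ satisfies $\|h\|_p^p=c\,\mu(A')$, where $c=\frac12+\frac{2^p}4<1$. Therefore $\|R\chi_{A'}\|_p^p\le c\|R\|_p^p\,\mu(A')$. By the $p$-triangle inequality, $\|Rf\|_p^p\le c\|R\|_p^p\|f\|_p^p$ for all simple $f$. Thus $\|R\|_p=0$.
\end{proof}

\subsection{A transportation lemma}

\begin{lemma}\label{lemPlan}
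Let $k$ and $j$ run over disjoint countable sets. Let $a_k,b_j>0$ and $\rho_{kj}\ge0$ satisfy $\sum_ka_k\rho_{kj}<\infty$ for each $j$, and
\begin{equation}\label{H}
\sum_j\alpha_jb_j\le C\sum_ka_k\max_j\alpha_j\rho_{kj}\quad\text{for all }\alpha .
\end{equation}
Then there are numbers $\pi_{kj}\ge0$, vanishing whenever $\rho_{kj}=0$, such that
\begin{equation}\label{plan}
\sum_j\pi_{kj}\le Ca_k\quad\text{for all }k,\qquad\sum_k\pi_{kj}\rho_{kj}=b_j\quad\text{for all }j .
\end{equation}
Moreover, each pair $(k,j)$ with $\pi_{kj}>0$ can be assigned to one of its two indices so that no index receives two pairs.
\end{lemma}

\begin{proof}
Let $P$ be the set of nonnegative matrices $\pi$ which vanish where $\rho$ does and satisfy the first condition in \eqref{plan}. It is convex and compact in the product topology. By dominated convergence, the functionals $R_j(\pi)=\sum_k\pi_{kj}\rho_{kj}$ are continuous on $P$. The right-hand side of \eqref{H} equals $\max_{\pi\in P}\sum_j\alpha_jR_j(\pi)$. By the separation theorem, for every finite set $J$ there is $\pi\in P$ with $R_j(\pi)\ge b_j$ for $j\in J$. Decreasing $\pi$, we get equalities. By compactness, the convex set $P_0$ of all $\pi\in P$ satisfying \eqref{plan} is nonempty and compact. Let $\pi$ be an extreme point of it.

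Let $F$ be a finite set of pairs with $\pi_{kj}>0$. Suppose that fewer than $\operatorname{card}F$ indices occur in these pairs. Then the equations $\sum_jd_{kj}=0$ and $\sum_kd_{kj}\rho_{kj}=0$, one for each of these indices, have a nonzero solution $d$ supported on $F$. So $\pi\pm\eps d\in P_0$ for small $\eps$, which is impossible.

M.~Hall's theorem \cite{Hall} states that a family of finite sets has distinct representatives if any $n$ of its members contain together at least $n$ elements. Applied to the sets $\{k,j\}$ with $\pi_{kj}>0$, it gives the assignment.
\end{proof}

\subsection{Two kinds of operators}

Let $x$ be a step function. Let $D_{kj}$ be disjoint sets, each of which is empty or is a cell with $\tau(D_{kj})\ge\tau(A_k)$, and let $c_{kj}>0$. The \emph{substitution operator} $V=\sum c_{kj}V_{A_k,D_{kj}}$ satisfies $Vx=c_{kj}x_k$ on $D_{kj}$. With sums and suprema taken over the nonempty $D_{kj}$, we have $\|V\|_\infty\le\sup c_{kj}$ and, for $0<e<\infty$,
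\begin{equation}\label{normV}
\|V\|_0\le\sup_k\frac1{a_k}\sum_j\mu(D_{kj}),\qquad\|V\|_e^e\le\sup_k\frac1{a_k}\sum_jc_{kj}^e\,\mu(D_{kj}).
\end{equation}

Next, let $B_j$, $j\in J$, be distinct atoms, let $K_j$ be disjoint finite sets of indices of atoms $A_k$, and let $t_k\ge0$. We call
\[
Wf=\sum_{j\in J}\chi_{B_j}\sum_{k\in K_j}t_kf(A_k)
\]
a \emph{merging operator} with centres $B_j$. For $k\in K_j$ we abbreviate $\lambda_k=\lambda_{kj}$ and $\xi_k=\xi_{kj}$. The $e$-triangle inequality and H\"older's inequality give
\begin{equation}\label{normW}
\begin{gathered}
\|W\|_0\le\sup_k\lambda_k^{-1},\qquad\|W\|_e\le\sup_kt_k\lambda_k^{-1/e}\quad(0<e\le1),\\
\|W\|_e\le\sup_j\Big(\sum_{k\in K_j}\big(t_k\lambda_k^{-1/e}\big)^{e'}\Big)^{1/e'}\quad(1<e\le\infty).
\end{gathered}
\end{equation}
Operators of both kinds are defined on all measurable functions.

\begin{lemma}\label{lemW}
Let $0<c\le1$, and let $\rho_k>0$ satisfy $\sum_{k\in K_j}\lambda_k\rho_k\ge c$ for all $j\in J$. Then there is a merging operator with $Wx=\sum_{j\in J}y_j\chi_{B_j}$ and $t_k\le\lambda_k\rho_k/(c\,\xi_k)$. It satisfies $\|W\|_e\le1/c$ in each of the following cases:

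{\rm(a)} $0<e<1$ and $\rho_k\le\xi_k\lambda_k^{1/e-1}$ for all $k$;

{\rm(b)} $1\le e\le\infty$ and $\rho_k\le\xi_k^e$ for all $k$.
\end{lemma}

\begin{proof}
For $k\in K_j$ put $\theta_k=\lambda_k\rho_k/\sum_{l\in K_j}\lambda_l\rho_l$ and $t_k=\theta_k/\xi_k$. Case (a) follows from \eqref{normW}. In case (b) with $e<\infty$, Jensen's inequality gives
\[
b_j|Wf(B_j)|^e\le b_j\sum_{k\in K_j}\theta_k\xi_k^{-e}|f(A_k)|^e\le\frac1c\sum_{k\in K_j}a_k|f(A_k)|^e .
\]
For $e=\infty$ the hypothesis means that $\xi_k\ge1$, and so $\sum_{k\in K_j}t_k\le1$.
\end{proof}

\begin{proposition}\label{propNF}
Let $0\le p<q\le\infty$, and let $x\in L^p+L^q$ and $y$ be step functions with $y_j>x^*(\infty)$ for all $j$. Suppose that \eqref{H} holds, where $0\le\rho_{kj}\le\psi(\xi_{kj})$, and $\rho_{kj}=0$ whenever $\lambda_{kj}=0$. Then
\[
y=V_0x+V_1x+\sum_{j\in J}y_j\chi_{B_j},
\]
where $\|V_0\|_{0,q}$ and $\|V_1\|_{p,\infty}$ are bounded in terms of $C,p,q$, and the $B_j$, $j\in J$, are atoms. Moreover, there are disjoint finite sets $K_j$, $j\in J$, of indices of atoms such that $\rho_{kj}>0$ for $k\in K_j$ and
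\begin{equation}\label{star}
\sum_{k\in K_j}\lambda_{kj}\rho_{kj}\ge\frac1{2C}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\sum_ka_k\rho_{kj}\le I(x,y_j)<\infty$, Lemma \ref{lemPlan} applies. If $B_j$ is not an atom, we partition it into sets $D_{kj}$ of measure $\pi_{kj}\rho_{kj}$. If $B_j$ is an atom and $j$ has received a pair $(k,j)$ with $\pi_{kj}\rho_{kj}\ge b_j/2$, we put $D_{kj}=B_j$. All other sets $D_{kj}$ are empty. Thus $\mu(D_{kj})\le2\pi_{kj}\rho_{kj}$, and $\tau(D_{kj})\ge\tau(A_k)$ when $D_{kj}$ is nonempty.

Let $V_0$ and $V_1$ be the substitution operators with $c_{kj}=1/\xi_{kj}$, built from the pairs with $\xi_{kj}<1$ and with $\xi_{kj}\ge1$ respectively. For the former pairs $\rho_{kj}\le\xi_{kj}^q\le1$; in particular $V_0=0$ if $q=\infty$. For the latter, $\rho_{kj}\le\xi_{kj}^p$ and $c_{kj}\le1$. So the norm estimates follow from \eqref{plan} and \eqref{normV}.

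Let $J$ consist of the indices of the remaining atoms $B_j$. For $j\in J$, the pairs $(k,j)$ assigned to their first index contribute more than $b_j/2$ to $\sum_k\pi_{kj}\rho_{kj}$. Choose a finite set $K_j$ of such $k$ which contributes at least $b_j/2$. These sets are disjoint, and the corresponding $A_k$ are atoms because $\lambda_{kj}\ne0$. Since $\pi_{kj}\le Ca_k$, we get \eqref{star}.
\end{proof}

\section{A description of orbits}

For $p\ge1$ the orbits are described by Sparr's theorem, that is, by \eqref{Hpsi}. For $p<1$ the function $\psi$ has to be replaced with
\[
\rho(\xi,\lambda):=\begin{cases}\min\{\xi^p,\ \xi^q,\ \xi\lambda^{1/p-1}\}&\text{if }q\ge1,\\[2pt] \min\{\xi^p,\ \xi^q,\ \xi\lambda^{1/p-1},\ \xi\lambda^{1/q-1}\}&\text{if }q<1.\end{cases}
\]

\begin{theorem}\label{thOrb}
Let $0\le p<1$ and $p<q\le\infty$, and let $x\in L^p+L^q$ and $y$ be step functions. The following conditions are equivalent:

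{\rm(i)} $y=Tx$ for some $T\in\LL(p,q)$;

{\rm(ii)} there is $C\ge1$ such that
\begin{equation}\label{Hrho}
\sum_j\alpha_jb_j\le C\sum_ka_k\max_j\alpha_j\,\rho(C\xi_{kj},C\lambda_{kj})
\end{equation}
for all $\alpha$ supported on the set $\{j:y_j>Cx^*(\infty)\}$.

\noindent The constant $C$ can be bounded in terms of $\|T\|_{p,q}$, $p$ and $q$, and conversely.
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). Let $y'=y\chi_{\{y\le Cx^*(\infty)\}}$. If $y'\ne0$, then $q=\infty$, and $f\mapsto f^*(\infty)$ is a seminorm on $L^p+L^\infty$ which vanishes on $L^p$. By the Hahn-Banach theorem there is a linear functional $\Lambda$ with $|\Lambda f|\le f^*(\infty)$ and $\Lambda x=x^*(\infty)$. The operator $f\mapsto(\Lambda f/\Lambda x)\,y'$ has norm at most $C$ and sends $x$ to $y'$.

Let $C_1$ be the largest of the numbers $1$ and $C^{1/e-1}$, $e\in\{p,q\}\cap(0,1)$. Apply Proposition \ref{propNF} to $Cx$ and $y-y'$, with $\rho_{kj}=\rho(C\xi_{kj},C\lambda_{kj})/C_1$. The operators $V_0,V_1$ belong to $\LL(p,q)$ by \eqref{interp}. By Lemma \ref{lemW}, the remaining sum equals $W(Cx)$ for a merging operator $W$ which is bounded on $L^q$, and on $L^p$ if $p>0$. If $p=0$, then $\rho_{kj}>0$ forces $\lambda_{kj}\ge1/C$, and so $\|W\|_0\le C$.

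\vskip0.2cm

(i)$\Rightarrow$(ii). Let $N=\max(1,\|T\|_{p,q})$, and let $\alpha$ be supported on $\{j:y_j>2Nx^*(\infty)\}$. From now on $j$ runs over the support of $\alpha$. Put
\[
\beta_k=\max_j\alpha_j\rho(2N\xi_{kj},2N\lambda_{kj}).
\]
It suffices to show that $\sum\alpha_jb_j\le C\sum\beta_ka_k$, where $C$ depends only on $N,p,q$.

For a set $U$ of indices $k$, write
\[
x_U=\sum_{k\in U}x_k\chi_{A_k},\qquad g_k=|T(x_k\chi_{A_k})|,\qquad G_U=\sum_{k\in U}g_k .
\]
We have $|Tx_U|\le G_U$ if $q<\infty$ or $x_U\in L^p$. Indeed, the series for $x_U$ then splits into parts which converge in $L^p$ or in $L^q$.

Let $v$ run over the finite numbers among $p,q$ and over the symbols $\hat e$, where $e\in\{p,q\}\cap(0,1)$. Define
\[
X_k^e=a_kx_k^e,\quad Y_j^e=b_jy_j^e,\qquad X_k^{\hat e}=a_k^{1/e}x_k,\quad Y_j^{\hat e}=b_j^{1/e}y_j .
\]
Whenever $v=\hat e$, only indices of atoms are considered. Put
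\[
t_j^v=\alpha_jb_j/Y_j^v,\qquad U^v(t)=\{k:\ \beta_ka_k/X_k^v\ge t\}.
\]
We claim that every pair $(k,j)$ satisfies at least one of the following:
\begin{enumerate}
\item $g_k=0$ on $B_j$;
\item $q=\infty$ and $2Nx_k<y_j$;
\item $k\in U^v(t_j^v)$ for some $v$.
\end{enumerate}
Suppose first that $\rho(2N\xi_{kj},2N\lambda_{kj})=0$ and that (2) fails. Then either $\lambda_{kj}=0$, or $p=0$ and $A_k,B_j$ are atoms with $\|g_k\|_0\le Na_k<b_j$. In both cases (1) holds, in the former by Lemma \ref{lemType}. If this value of $\rho$ is positive, it is at least $(X_k^v/a_k)/(Y_j^v/b_j)$ for some $v$. This gives (3).

For $v\ne q$, let $E^v$ be the union over $j$ of the sets $B_j\cap\{G_{U^v(t_j^v)}\ge y_j/6\}$. There are at most three such $v$. Let $E^q$ be the rest of $\bigcup_jB_j$.

If $q=\infty$, then $E^q$ is a null set. Indeed, for $U=\{k:2Nx_k<y_j\}$ we have $|Tx_U|\le y_j/2$ and $x_{U^c}\in L^p$, so $G_{U^c}\ge y_j/2$ on $B_j$. But the claim gives $G_{U^c}<y_j/2$ on $E^q\cap B_j$.

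If $q<\infty$ and $0<t\le t_j^q$, the claim gives $G_{U^q(t)^c}<y_j/2$ on $E^q\cap B_j$. Hence
\begin{equation}\label{Eq}
|Tx_{U^q(t)}|\ge y_j/2\quad\text{on }E^q\cap B_j .
\end{equation}

We now check that, for every $v$ and $t>0$,
\begin{equation}\label{level}
\sum_{j:\,t_j^v\ge t}\frac{\mu(E^v\cap B_j)}{b_j}\,Y_j^v\le C'\sum_{k\in U^v(t)}X_k^v .
\end{equation}
For $v=q$ this follows from \eqref{Eq}, with $C'=(2N)^q$. For $v\ne q$ and $t_j^v\ge t$ we have $G_{U^v(t)}\ge y_j/6$ on $E^v\cap B_j$. If $v=p>0$, the left-hand side of \eqref{level} is therefore at most $6^p\sum_{k\in U^v(t)}\|g_k\|_p^p$, and $\|g_k\|_p^p\le N^pX_k^p$. If $v=p=0$, it is at most $\sum_{k\in U^v(t)}\|g_k\|_0$, and $\|g_k\|_0\le NX_k^0$. If $v=\hat e$, it is at most
\[
6\sum_{k\in U^v(t)}\sum_jb_j^{1/e}g_k(B_j)\le6\sum_{k\in U^v(t)}\|g_k\|_e\le6N\sum_{k\in U^v(t)}X_k^{\hat e},
\]
because $e<1$. This proves \eqref{level}.

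Integrating \eqref{level} over $t\in(0,\infty)$, we get $\sum_j\alpha_j\mu(E^v\cap B_j)\le C'\sum_k\beta_ka_k$. Summation over $v$ completes the proof.
\end{proof}

\begin{remark}
For the counting measure all $\lambda_{kj}$ equal $1$, and $\rho(\xi,1)=\min(\xi^p,\xi^{\max(q,1)})$. So for $q<\infty$, Theorem \ref{thOrb} and Lemma \ref{lemK} recover the result of \cite{ACN} that orbits in $(\ell^p,\ell^q)$ are described by the $\KK$-functional of $(\ell^p,\ell^{\max(q,1)})$.
\end{remark}

\section{Arazy-Cwikel type properties over general measure spaces}

Throughout this section $0\le s<p<q<r\le\infty$.

\begin{theorem}\label{thAC}
{\rm(a)} If $p\ge1$ or $q\le1$, then \eqref{AC} holds for every $\sigma$-finite measure.

{\rm(b)} Let $p<1<q$. Then \eqref{condA} implies \eqref{AC}, and the converse is true whenever $\inf m_k>0$. For the measure $\mu\{k\}=k^\delta$ on $\mathbb N$, where $\delta\in\mathbb R$, identity \eqref{AC} holds if and only if $\delta=0$.
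\end{theorem}

The positive statements will follow from a factorization theorem.

\begin{theorem}\label{thFact}
For every $\sigma$-finite measure the following conditions are equivalent:

{\rm(i)} $p\ge1$, or $q\le1$, or $p<1<q$ and \eqref{condA} holds;

{\rm(ii)} there is a constant $C$ such that, whenever $x\in L^p+L^q$ and $\|T\|_{p,q}\le1$,
\begin{equation}\label{fact}
Tx=S_0x+U_0x+U_1S_1x
\end{equation}
for some operators with $\|S_i\|_{s,q}\le C$ and $\|U_i\|_{p,r}\le C$, $i=0,1$.
\end{theorem}

We need three lemmas. The first one serves for the case $p\ge1$.

\begin{lemma}\label{lemAvg}
Let $p\ge1$ and $0<c\le1$. Let $y$ be a step function, let $D_j$ be disjoint sets, and let $z\in L^p+L^\infty$ satisfy $z\ge y_j$ on $D_j$ and $c\,b_jy_j^p\le\int_{D_j}z^p\,d\mu<\infty$ for all $j$. Then $y=Uz$ for an operator with $\|U\|_{p,\infty}\le1/c$.
\end{lemma}

\begin{proof}
Put
\[
Uf=\sum_jy_j\chi_{B_j}\frac{\int_{D_j}fz^{p-1}\,d\mu}{\int_{D_j}z^p\,d\mu}.
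\]
Since $y_j\le z$ on $D_j$, we have $\|U\|_\infty\le1$. By H\"older's inequality, $\int_{B_j}|Uf|^p\,d\mu\le c^{-1}\int_{D_j}|f|^p\,d\mu$.
\end{proof}

The other two lemmas contain the obstruction for $p<1<q$. For $0<\theta<1$ put
\[
\frac1d=1-\frac\theta{r'},\qquad\sigma=\frac{1-\theta}p+\frac\theta r,\qquad\|f\|_F=\Big(\sum_k\big(m_k^\sigma|f(\omega_k)|\big)^d\Big)^{1/d}.
\]

\begin{lemma}\label{lemF}
Let $p<1<q$. If $\theta$ is small enough, then $1<d<q$, $1/q<\sigma<1/p$, and
\[
\|Tf\|_F\le C\|f\|_F,\qquad f\in L^p+L^q,
\]
for every $T$ in $\LL(s,q)$ or in $\LL(p,r)$. The constant $C$ depends only on the exponents and on a bound for the corresponding norm of $T$.
\end{lemma}

\begin{proof}
Let $\ell^a_\beta$ be the sequence space with the norm $\|(m_k^\beta f_k)\|_{\ell^a}$. The operator $T$ is continuous on $L^p+L^q$, and simple functions are dense in this space. By Lemma \ref{lemType}, therefore, $Tf(\omega_j)=\sum_kt_{jk}f(\omega_k)$, where $t_{jk}=T\chi_{\omega_k}(\omega_j)$. So it suffices to bound the finite sections of the matrix $(t_{jk})$ on $\ell^d_\sigma$.

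If $T$ is bounded on $L^e$ with $e\ge1$, this matrix is bounded on $\ell^e_{1/e}$. If $0<e<1$, it is bounded on $\ell^1_{1/e}$, because
\[
\sum_jm_j^{1/e}|t_{jk}|\le\|T\chi_{\omega_k}\|_e\le\|T\|_e\,m_k^{1/e}.
\]
This is a weighted form of the extension theorem in \cite[Section 3]{ACN}. By Stein's theorem \cite{St}, bounds on $\ell^{a_0}_{\beta_0}$ and $\ell^{a_1}_{\beta_1}$, where $1\le a_i\le\infty$, imply a bound on $\ell^a_\beta$ whenever $(1/a,\beta)$ is a convex combination of the points $(1/a_i,\beta_i)$.

For $T\in\LL(p,r)$ we use
\[
(1/d,\sigma)=(1-\theta)(1,1/p)+\theta(1/r,1/r).
\]
For $T\in\LL(s,q)$ we put $\eta=\theta q'/r'$ and define $e$ by
\[
(1/d,\sigma)=(1-\eta)(1,1/e)+\eta(1/q,1/q).
\]
As $\theta\to0$, we have $\eta\to0$ and $e\to p$. So for small $\theta$ we get $\eta<1$ and $s<e<1$, and $T$ is bounded on $L^e$ by \eqref{interp}.
\end{proof}

We fix such a $\theta$.

\begin{lemma}\label{lemBad}
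Let $p<1<q$, and suppose that \eqref{condA} fails. Then for each $n\in\mathbb N$ there are an operator $W$ with $\|W\|_{p,q}\le1$ and a function $x\ne0$, supported on finitely many atoms, such that $\|Wx\|_F\ge n^{1-1/d}\|x\|_F$.
\end{lemma}

\begin{proof}
Note that $\gamma=1+r'(1/p-1)$ is smaller than
\[
\gamma_1:=q'(1/p-1/q)=1+q'(1/p-1).
\]
Choose $\eps\in(0,1)$ with $\eps^{\gamma_1-\gamma}(n+1)\le1$. Since \eqref{condA} fails, there are an index $j$ and a finite set $K$ such that the numbers $\lambda_k=m_k/m_j$, $k\in K$, satisfy
\[
\lambda_k\le\eps,\qquad n\le N:=\sum_{k\in K}\lambda_k^\gamma\le n+1 .
\]
Put
\[
Wf=\chi_{\omega_j}\sum_{k\in K}\lambda_k^{1/p}f(\omega_k),\qquad x=\sum_{k\in K}\lambda_k^{\gamma-1/p}\chi_{\omega_k}.
\]
By \eqref{normW}, $\|W\|_p\le1$ and $\|W\|_q^{q'}\le\sum_K\lambda_k^{\gamma_1}\le1$. Since $\sigma+\gamma-1/p=\gamma/d$, we have $\|x\|_F=m_j^\sigma N^{1/d}$. On the other hand, $\|Wx\|_F=m_j^\sigma N$.
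\end{proof}

\begin{proof}[Proof of Theorem \ref{thFact}]
Lemmas \ref{lemF} and \ref{lemBad} show that (ii) implies (i).

Assume (i). After composing $T$ with multiplication operators, we may suppose that $x$ and $y=Tx$ are step functions and that $\|T\|_{p,q}\le4$. Put
\[
\rho_{kj}=\rho(\xi_{kj},\lambda_{kj})\ \text{ if }p<1,\qquad\rho_{kj}=\psi(\xi_{kj})\ \text{ if }p\ge1 .
\]
Since $0<p<q<\infty$, multiplying the arguments of $\rho$ or $\psi$ by a constant changes these functions by a bounded factor. So \eqref{H} holds with some $C=C(p,q)\ge1$, by Theorem \ref{thOrb} or Lemma \ref{lemK}. If $p\ge1$, we assume until Step 5 that all $A_k$ are atoms. Then Proposition \ref{propNF} applies. By \eqref{interp}, it remains to represent $\sum_{j\in J}y_j\chi_{B_j}$ in the form \eqref{fact}.

\vskip0.2cm

\emph{Step 1: reduction to small atoms.} Put $c=1/(6C)$. Let $\eps=c/8$ if $p\ge1$, let $\eps=1$ if $q\le1$, and take $\eps\le1$ from \eqref{condA} otherwise. Split each $K_j$ into three parts by the conditions
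\[
\text{(I)}\ \ \xi_k\ge1;\qquad\text{(II)}\ \ \xi_k<1,\ \lambda_k>\eps;\qquad\text{(III)}\ \ \xi_k<1,\ \lambda_k\le\eps .
\]
By \eqref{star}, we can replace $K_j$ by one of these parts so that, with $\rho_k=\rho_{kj}$,
\begin{equation}\label{star2}
\sum_{k\in K_j}\lambda_k\rho_k\ge c .
\end{equation}
This divides $J$ into three sets, which we treat separately. For the first set, the merging operator of Lemma \ref{lemW} is bounded on $L^p$ and $L^\infty$. For the second, it is bounded on $L^q$, and on $L^0$ by \eqref{normW}. So we may assume that (III) holds throughout. Put
\[
K_{ji}=\{k\in K_j:\ 2^{-i-1}<\lambda_k\le2^{-i}\},\qquad i=0,1,\dots
\]

\emph{Step 2: the case $p<1<q$.} The operator $W$ of Lemma \ref{lemW} has $t_k\le\lambda_k^{1/p}/c$. By \eqref{normW},
\[
\|W\|_p\le\frac1c,\qquad\|W\|_r\le\frac1c\sup_j\Big(\sum_{k\in K_j}\lambda_k^\gamma\Big)^{1/r'} .
\]
The last supremum is bounded by \eqref{condA}, so $W$ can be included in $U_0$.

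\vskip0.2cm

\emph{Step 3: the case $q\le1$.} By \eqref{star2}, $\sum_{k\in K_j}\lambda_k^{1/p}x_k\ge c\,y_j$. Choose an index $k(j,i)$ in each nonempty set $K_{ji}$, and put
\[
S_1f=\sum_{j,i}\chi_{A_{k(j,i)}}\sum_{k\in K_{ji}}f(A_k),\qquad U_1f=\sum_j\eta_j\chi_{B_j}\sum_i2^{-i/p}f(A_{k(j,i)}).
\]
Since $\sum_i2^{-i/p}\sum_{k\in K_{ji}}x_k\ge c\,y_j$, we can choose $0<\eta_j\le1/c$ so that $U_1S_1x=y_j$ on $B_j$. By \eqref{normW}, $\|S_1\|_{0,q}\le2^{1/q}$ and $\|U_1\|_{p,\infty}\le2^{1/p}/c$.

\vskip0.2cm

\emph{Step 4: the case $p\ge1$, with $x$ supported on atoms.} Now $\rho_k=\xi_k^q$, and $\lambda_k\rho_k<2^{-i}$ for $k\in K_{ji}$. Hence $K_{ji}$ can be split into groups $G$ with
\[
2^{-i}\le\sum_{k\in G}\lambda_k\rho_k<2^{1-i}
\]
and a remainder for which this sum is less than $2^{-i}$. If $K_{ji}$ is nonempty, then $2^{-i}<2\eps$. So all the remainders together contribute at most $4\eps=c/2$ to \eqref{star2}.

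Choose one atom $A_G$ in each group, and let $D_j$ be the union of the atoms chosen in $K_j$. We have
\[
\frac14\sum_{k\in G}a_k\rho_k\le\mu(A_G)\le\sum_{k\in G}a_k\rho_k .
\]
The first inequality gives $\mu(D_j)\ge c\,b_j/8$. The second allows us to apply Lemma \ref{lemW}, with constant $1$, to the groups $G$, the centres $A_G$ and the values $y_j$. We obtain a merging operator $S_1$ with $\|S_1\|_q\le1$, $\|S_1\|_0\le2$ and $S_1x=y_j$ on $D_j$. Lemma \ref{lemAvg}, applied to $z=S_1x$, provides $U_1$.

\vskip0.2cm

\emph{Step 5: the case $p\ge1$, with arbitrary $x$.} Suppose first that no $A_k$ is an atom, and take $\pi$ from Lemma \ref{lemPlan}. By \eqref{plan} there are disjoint sets $D_{kj}\subset A_k$ of measure $C^{-1}\pi_{kj}\min(1,\rho_{kj})$. Let $S_1$ be the substitution operator with $c_{kj}=\max(1,1/\xi_{kj})$. By \eqref{normV}, $\|S_1\|_{0,q}\le1$. The function $z=S_1x$ equals $\max(x_k,y_j)$ on $D_{kj}$. So for $D_j=\bigcup_kD_{kj}$ we have
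\[
\int_{D_j}z^p\,d\mu=C^{-1}y_j^p\sum_k\pi_{kj}\rho_{kj}=C^{-1}b_jy_j^p .
\]
By Lemma \ref{lemAvg}, $y=U_1S_1x$.

In general, let $P$ be the multiplication by the indicator of the atomic part of $\Omega$, and put $Q=\mathrm{Id}-P$. We have shown that
\[
TPx=S_0Px+U_0Px+U'S'Px,\qquad TQx=U''S''Qx,
\]
where $S'=PS'$ and $S''=QS''$. The two products add up to $(U'P+U''Q)(S'P+S''Q)x$, which gives \eqref{fact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thAC}]
The inclusion $\subset$ in \eqref{AC} always holds, by \eqref{interp}. Let $E$ belong to the right-hand side. Splitting functions at the level $1$, we get
\[
L^p\cap L^q\subset(L^s\cap L^q)+(L^p\cap L^r)\subset E\subset(L^s+L^q)\cap(L^p+L^r)\subset L^p+L^q .
\]
Under condition (i) of Theorem \ref{thFact}, formula \eqref{fact} gives $T(E)\subset E$ for all $T\in\LL(p,q)$. This proves (a) and the sufficiency of \eqref{condA}, which covers the case $\delta=0$.

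Now let $p<1<q$, and suppose that \eqref{condA} fails. Consider the quasi-Banach space
\[
E=\{f\in L^p+L^q:\ \|f\|_F<\infty\},\qquad\|f\|_E=\|f\|_{L^p+L^q}+\|f\|_F .
\]
By \eqref{interp} and Lemma \ref{lemF}, all operators from $\LL(s,q)$ and from $\LL(p,r)$ are bounded on $E$. Applying the operators $f\mapsto f(\omega_1)g$ to $\chi_{\omega_1}\in E$, we see that $E$ contains $L^s\cap L^q$ and $L^p\cap L^r$. So $E$ belongs to the right-hand side of \eqref{AC}. In view of \eqref{cgt}, $E\notin Int(L^p,L^q)$ as soon as the functions $x$ in Lemma \ref{lemBad} can be chosen so that
\begin{equation}\label{dom}
\|x\|_{L^p+L^q}\le C\|x\|_F
\end{equation}
with $C$ independent of $n$. If $\inf m_k>0$, then $\|x\|_q\le C\|x\|_F$, because $d<q$ and $\sigma>1/q$. So \eqref{dom} holds in this case.

Finally, let $m_k=k^\delta$ with $\delta\ne0$. For each $\eps$, the number of $k$ with $\eps/2\le m_k/m_j\le\eps$ tends to infinity with $j$. Hence \eqref{condA} fails, which settles the case $\delta>0$. Let $\delta<0$, and fix $n$ and $\eps$ as in the proof of Lemma \ref{lemBad}. For every large $j$ we can choose $K$ among these $k$, and its cardinality is then bounded independently of $j$. Thus $\|x\|_p=O(m_j^{1/p})$, while $\|x\|_F\ge m_j^\sigma$. Since $\sigma<1/p$ and $m_j\to0$, inequality \eqref{dom} holds with $C=1$ for large $j$.
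\end{proof}

The example in the Introduction corresponds to $p=1/2$, $q=2$, $r=\infty$ and $\theta=1/3$. For these values $d=3/2$ and $\sigma=4/3$, and the proof of Lemma \ref{lemF} works with $\eta=2/3$ and $e=s=1/3$.

\begin{remark}
Theorem \ref{thFact} gives an exact criterion for every measure. For the bare identity \eqref{AC} with $p<1<q$, we have proved the necessity of \eqref{condA} only when \eqref{dom} can be arranged. We do not claim it for all measures whose atoms have arbitrarily small masses.
\end{remark}

\section{Measures for which $(L^p,L^q)$ is a Calder\'on-Mityagin couple}

\begin{theorem}\label{thCM}
Let $0\le p<q\le\infty$. The following conditions are equivalent:

{\rm(i)} $(L^p,L^q)$ is a Calder\'on-Mityagin couple;

{\rm(ii)} $(L^p,L^q)$ is a uniform Calder\'on-Mityagin couple;

{\rm(iii)} at least one of the following holds:
\begin{itemize}
\item[(a)] $p\ge1$;
\item[(b)] $\Omega$ is a union of finitely many atoms;
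\item[(c)] $\mu$ is nonatomic and homogeneous;
\item[(d)] $\mu$ is purely atomic, $q\ge1$, and $0<\inf m_k\le\sup m_k<\infty$;
\item[(e)] $\mu$ is purely atomic, $p=0$, $q\ge1$, and \eqref{condZ} holds.
\end{itemize}
\end{theorem}

To pass from a failure of uniformity to a failure of (i), we shall add up examples which live at very different scales. Let $\bar p=p$ if $p>0$, and $\bar p=\min(1,q)/2$ if $p=0$. Every $T\in\LL(p,q)$ is bounded on the quasi-Banach lattices $\Sigma=L^{\bar p}+L^q$ and $\Delta=L^{\bar p}\cap L^q$.

\begin{lemma}\label{lemGlue}
Let $\mu$ be purely atomic and $c\ge1$. Suppose that for each $n\in\mathbb N$ and each finite union $Z$ of atoms there are a finitely supported function $x\ge0$ and a function $y=h\chi_B$, where $B$ is an atom and $h>0$, which vanish on $Z$ and satisfy:
\begin{enumerate}
\item $I(y,t)\le c\,I(x,t)$ for all $t>0$;
\item $|Tx(B)|\le h/n$ whenever $\|T\|_{p,q}\le n$;
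\item $\|y\|_\Delta\ge n\|x\|_\Sigma$.
\end{enumerate}
Then $(L^p,L^q)$ is not a Calder\'on-Mityagin couple.
\end{lemma}

\begin{proof}
The three conditions are preserved when $x$ and $y$ are multiplied by the same positive number, and they become stronger as $n$ grows. So we can choose inductively pairs $x^{(n)}$, $y^{(n)}=h_n\chi_{B_n}$, different pairs being disjointly supported, which satisfy (1), (2) and
\[
\|y^{(n)}\|_\Delta\ge n\Big\|\sum_{i<n}x^{(i)}\Big\|_\Delta,
\]
with $\|x^{(n)}\|_\Sigma$ as small as we please. We take these norms so small that $x=\sum x^{(n)}$ converges in $\Sigma\subset L^p+L^q$ and
\[
\|y^{(n)}\|_\Sigma\ge n\Big\|\sum_{i>n}x^{(i)}\Big\|_\Sigma .
\]
Let $y=\sum y^{(n)}$. By (1) and disjointness, $I(y,t)\le c\,I(x,t)$. So $\KK(\cdot,y)\le C\KK(\cdot,x)$ by Lemma \ref{lemK}.

Let $T\in\LL(p,q)$. For $X=\Delta$ and for $X=\Sigma$ we have $|g(B_n)|\le h_n\|g\|_X/\|y^{(n)}\|_X$. Therefore, for $n\ge\|T\|_{p,q}$,
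\[
|Tx(B_n)|\le\big(\|T\|_{\Delta\to\Delta}+1+\|T\|_{\Sigma\to\Sigma}\big)\,h_n/n .
\]
This is less than $h_n$ for large $n$, and so $Tx\ne y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thCM}]
The implication (ii)$\Rightarrow$(i) is trivial.

(iii)$\Rightarrow$(ii). Case (a) is Sparr's theorem \cite{Sp}; see also \cite{AC}. Let $p<1$, and let $x,y$ be step functions with $\KK(\cdot,y)\le c\,\KK(\cdot,x)$. In case (b), Lemma \ref{lemK}(b) gives $\|y\|_q\le C'\|x\|_q$. So we can use the operator $f\mapsto f(\omega)y/x(\omega)$, where $\omega$ is an atom at which $x$ is largest.

In the other cases we deduce \eqref{Hrho} from \eqref{Hpsi} and apply Theorem \ref{thOrb}. In case (c) all $\lambda_{kj}$ are infinite, and $\rho(\xi,\infty)=\psi(\xi)$. If $q\ge1$, then $\psi(\xi)\le\xi$, so that $\rho(\xi,\lambda)=\psi(\xi)$ for all $\lambda\ge1$. This settles case (d), where the numbers $\lambda_{kj}$ are bounded away from zero.

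In case (e) we have $\psi\le1$. So \eqref{Hpsi} gives, for each $\eps>0$,
\[
\sum_j\alpha_jb_j\le C\sum_ka_k\max_j\alpha_j\rho(C\xi_{kj},\lambda_{kj}/\eps)+C\sum_j\alpha_j\sum_{k:\,a_k<\eps b_j}a_k .
\]
By \eqref{condZ} we can choose $\eps$, independently of $x$ and $y$, so that the last term is at most $\frac12\sum_j\alpha_jb_j$. This yields \eqref{Hrho}.

\vskip0.2cm

(i)$\Rightarrow$(iii). Let $p<1$. For any two cells $A,B$ we have $\KK(\cdot,\chi_B)\le c\,\KK(\cdot,\chi_A)$ with some $c$, since both functions are equivalent to $\min(1,t)$. By Lemma \ref{lemType}, all cells have the same type. So either (c) holds or $\mu$ is purely atomic. In view of (b), we may assume that there are infinitely many atoms.

If $0<\inf m_k\le\sup m_k<\infty$, the couple is isomorphic to $(\ell^p,\ell^q)$. By \cite[Section 5]{ACN}, this is not a Calder\'on-Mityagin couple for $0\le p<q<1$. So (d) holds. From now on we assume that the masses have a subsequence tending to $0$ or to $\infty$. We prove (e) by showing that Lemma \ref{lemGlue} applies in each of the other cases. Fix $n$ and $Z$.

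\vskip0.2cm

\emph{Case 1: either $p>0$, or $p=0$ and $q<1$.} Let $e=p$ if $p>0$, and $e=q$ otherwise. Thus $0<e<1$. Fix $l\in\mathbb N$ with $l^{1/e-1}\ge n^2$. For any $M$ we can choose distinct atoms $B,A_1,\dots,A_l$ outside $Z$ whose masses $b,a_1,\dots,a_l$ are all greater than $M$ or all less than $1/M$, and such that for all $k$
\[
a_k\le b/l\ \text{ if }e=p,\qquad a_k\ge b\ \text{ if }e=q .
\]
Put $x_k=a_k^{-1/e}$, $x=\sum x_k\chi_{A_k}$, $h=(l/b)^{1/e}$ and $y=h\chi_B$.

If $e=p$, then $x_k\ge h$ and $\psi(u)/u^e$ is nondecreasing. If $e=q$, then $x_k\le h$ and $\psi(u)/u^e$ is nonincreasing. In both cases
\[
I(x,t)\ge\sum_{k=1}^la_k(x_k/h)^e\psi(h/t)=b\,\psi(h/t)=I(y,t),
\]
which is (1). If $\|T\|_e\le n$, then $|T(x_k\chi_{A_k})(B)|\le nb^{-1/e}$. Hence $|Tx(B)|\le nl^{1-1/e}h\le h/n$, which is (2). For large masses the ratio $\|y\|_{\bar p}/\|x\|_q$, and for small masses the ratio $\|y\|_q/\|x\|_{\bar p}$, is at least $c_lM^{1/\bar p-1/q}$, where $c_l>0$ does not depend on $M$. So (3) holds for large $M$.

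\vskip0.2cm

\emph{Case 2: $p=0$ and \eqref{condZ} fails.} There are $\delta\in(0,1)$, numbers $\eps_i\to0$ and atoms $B_i$ of mass $b_i$ such that the atoms of mass at most $\eps_ib_i$ have total measure at least $\delta b_i$.

We may assume that $b_i\to0$ or $b_i\to\infty$. Indeed, suppose that no subsequence has this property. Then the sums $\sum_{m_k\le t}m_k$ do not tend to zero as $t\to0$, so all of them are infinite. In that case any atoms with masses tending to zero can serve as the $B_i$.

For large $i$, the atom $B_i$ lies outside $Z$, and those atoms in $Z$ which have mass at most $\eps_ib_i$ have total measure less than $\delta b_i/2$. Hence there is a finite union $A$ of atoms outside $Z$, each of mass at most $\eps_ib_i$, with $\delta b_i/2\le\mu(A)\le b_i$. Put $x=\chi_A$ and $y=\chi_{B_i}$.

Condition (1) holds with $c=2/\delta$. If $\|T\|_0\le n<1/\eps_i$, then $\|T\chi_\omega\|_0<b_i$ for every atom $\omega\subset A$. So $Tx(B_i)=0$, which gives (2). Finally,
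\[
\frac{\|y\|_\Delta}{\|x\|_\Sigma}\ge\frac{\max(b_i^{1/\bar p},b_i^{1/q})}{\min(b_i^{1/\bar p},b_i^{1/q})}\to\infty,
\]
which gives (3). The theorem is proved.
\end{proof}

\begin{remark}
The equivalence of (i) and (ii) depends on the assumption $p\ne q$. For $0<p<1$, rank one operators show that the degenerate couple $(\ell^p,\ell^p)$ has the Calder\'on-Mityagin property. However, the unit vector $e_1$ and $n^{-1/p}(e_1+\dots+e_n)$ have uniformly equivalent $\KK$-functionals, and any operator sending the second to the first has norm at least $n^{1/p-1}$. So the question recalled in \cite[Section 7]{ACN}, whether this property is always uniform, has a negative answer for general quasi-Banach couples. The example says nothing about Banach couples.
\end{remark}

\end{document}
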